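\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\pf{p_{\mathrm{free}}}
\def\mm{\mathbf{m}}
\def\hh{\mathbf{h}}
\def\BB{\mathbf{B}}
\def\cc{\mathbf{c}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{The Replica Symmetric Formula for the SK Model\\ by Gaussian Comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
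We give a short, self-contained proof of the theorem of Brennecke and Yau that the free energy of the Sherrington-Kirkpatrick model is replica symmetric whenever $\beta^2E\sech^2(\beta\sqrt qZ+h)\leq1$, where $q=E\tanh^2(\beta\sqrt qZ+h)$. We center the spins along an explicit martingale that has i.i.d.\ coordinates and is independent of the interaction. One Gaussian comparison inequality then replaces the TAP iteration and its analysis. Neither the Parisi formula nor any replica symmetry breaking bound is used.
\end{abstract}

\section{Introduction}

The Sherrington-Kirkpatrick (SK) model \cite{SK} at inverse temperature $\beta\geq0$ and in an external field $h>0$ has the Hamiltonian and partition function
\begin{equation}\label{eq:HN}
H_N(\sigma)=\frac{\beta}{\sqrt2}\sum_{1\leq i,j\leq N}g_{ij}\sigma_i\sigma_j+h\sum_{i=1}^N\sigma_i,\qquad Z_N=\sum_{\sigma\in\{-1,1\}^N}e^{H_N(\sigma)}.
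\end{equation}
Here $g_{ii}=0$, and the $g_{ij}$ with $i\neq j$ are independent $\mathcal N(0,1/N)$ variables. Let $Z$ be a standard Gaussian, with expectation $E$, and let $q\in(0,1)$ be the unique solution \cite[Prop.~1.3.8]{Tal1} of
\begin{equation}\label{eq:q}
q=E\tanh^2(\beta\sqrt qZ+h).
\end{equation}
The replica symmetric formula states that $\bE\frac1N\log Z_N$ converges to
\[
RS(\beta,h)=\log2+E\log\cosh(\beta\sqrt qZ+h)+\frac{\beta^2}4(1-q)^2.
\]
De Almeida and Thouless \cite{AT} predicted that it holds under the AT condition
\begin{equation}\label{eq:AT}
\alpha:=\beta^2E\sech^4(\beta\sqrt qZ+h)\leq1.
\end{equation}

Bolthausen \cite{Bolt2} derived the formula for small $\beta$ from a second moment computation, conditionally on his iterative solution \cite{Bolt1} of the TAP equations \cite{TAP}. By restricting the partition function, Brennecke and Yau \cite{BY} carried this argument to all $(\beta,h)$ with
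\begin{equation}\label{eq:cond}
\beta^2E\sech^2(\beta\sqrt qZ+h)=\beta^2(1-q)\leq1.
\end{equation}
Both proofs need the conditional law of the interaction given the iterates, and the limiting joint distribution of the iterates (the state evolution).

The formula is now known in the whole region \eqref{eq:AT}. Lopatto \cite{Lop} obtained this by checking the optimality criterion of Jagannath and Tobasco \cite{JT} for the Parisi functional. Under \eqref{eq:cond} the check is brief, but the lower bound on the free energy then comes from the Parisi formula \cite{Gue2,Tal}; see \cite{AL,BM} for recent approaches to the latter. Kusuoka and Nakajima \cite{KN2} gave a proof that avoids the Parisi formula and rests instead on the two-replica Guerra-Talagrand bound with replica symmetry breaking. They also found a short interpolation proof \cite{KN1}, based on quadratic replica coupling \cite{GT}, for $\beta^2q/\artanh q<1$. Since $q/\artanh q>1-q$, this covers only part of \eqref{eq:cond}.

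The purpose of this note is to prove \cite[Theorem 1.1]{BY} from scratch, using only Gaussian integration by parts and four textbook inequalities.

\begin{theorem}\label{thm:main}
Let $\beta\geq0$ and $h>0$ satisfy \eqref{eq:cond}. There is a constant $C=C(\beta,h)$ such that for all $N\geq1$
\begin{equation}\label{eq:main}
RS(\beta,h)-CN^{-1/4}\leq\bE\frac1N\log Z_N\leq RS(\beta,h).
\end{equation}
In particular, $\lim_{N\to\infty}\bE\frac1N\log Z_N=RS(\beta,h)$.
\end{theorem}

\noindent\emph{Remarks:}
\begin{itemize}
\item[1)] The upper bound is due to Guerra \cite{Gue1} and holds for all $(\beta,h)$. It follows at once from the comparison inequality that we use for the lower bound, so we include its proof.
\item[2)] Equality is allowed in \eqref{eq:cond}. The rate in \eqref{eq:main} is a by-product and is not optimal, as \cite{KN2} obtains $O(N^{-1})$. We do not treat the remainder of the region \eqref{eq:AT}.
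\end{itemize}

Let us describe the idea. Write $X(\sigma)$ for the quadratic part of $H_N$, and fix a center $\cc\in\bR^N$ and a number $r\geq0$. On the set of configurations with $\frac1N\sum_i(\sigma_i-c_i)^2=1-r$, the two Gaussian processes
\[
X(\sigma)\qquad\text{and}\qquad X(\sigma-\cc)+\beta\sqrt r\sum_{i=1}^Nz_i\sigma_i
\]
have increments with the same law, if the $z_i$ are independent standard Gaussians. Thus centering the spins produces an independent external field. We would like to take $r=q$ and $c_i=\tanh(\beta\sqrt qz_i+h)$, because the centered model then behaves like one without a field, for which the second moment method works. This choice is circular: the center has to be fixed before the field is drawn.

We break the circle by drawing the field in stages, as a Brownian motion run up to time $q$. Having seen it up to time $r_{k-1}$, we center at the conditional expectation of the final magnetization. If $r_k$ is the mean square of this center, the comparison above produces the field up to time $r_k$. The times $r_k$ increase geometrically fast to $q$. All vectors in this construction have exactly i.i.d.\ coordinates and are independent of the $g_{ij}$. Hence there is no conditioning on the interaction, no orthogonalization and no state evolution.

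Several ingredients come from earlier work. The second moment step in Section \ref{sec:moments}, including the restriction and the way \eqref{eq:cond} enters, is adapted from \cite{BY,Bolt2}. The map $\psi$ that generates the $r_k$ is Bolthausen's \cite{Bolt1}, and its estimate by the Poincar\'e inequality appears in \cite{Lop}. Recentering on bands is familiar from the TAP approach \cite{Sub,BK,CPS,HS}, and Brownian martingales describe the iterates of incremental message passing \cite{Mon,Sel}. What is new here, to our knowledge, is the use of a delayed martingale as the sequence of centers in a Gaussian comparison, in place of an iteration on the interaction matrix.

Section \ref{sec:notation} contains the notation and the comparison inequality, and Section \ref{sec:mag} the construction of the centers. In Section \ref{sec:moments} we estimate a reduced partition function of the centered model. In Section \ref{sec:proof} we recenter the Hamiltonian and prove Theorem \ref{thm:main}.

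\section{Notation and Gaussian Comparison}\label{sec:notation}

The case $\beta=0$ is trivial, so from now on $\beta>0$ and \eqref{eq:cond} holds. Since $\sech^4x<\sech^2x$ for $x\neq0$, we then have $\alpha<1$. Constants $C$ depend only on $(\beta,h)$ and may change from line to line. For $\xx,\yy\in\bR^N$ we set $\langle\xx,\yy\rangle=\frac1N\sum_ix_iy_i$ and $\|\xx\|^2=\langle\xx,\xx\rangle$. Scalar functions act on vectors coordinatewise, and sums over $\sigma,\tau$ run over $\{-1,1\}^N$ unless stated otherwise.

We take the diagonal entries $g_{ii}$ to be independent $\mathcal N(0,1/N)$ variables as well. This adds a centered random variable to $\log Z_N$ and leaves $\bE\log Z_N$ unchanged. The process
\begin{equation}\label{eq:cov}
X(\xx)=\frac\beta{\sqrt2}\sum_{1\leq i,j\leq N}g_{ij}x_ix_j\quad(\xx\in\bR^N)\qquad\text{satisfies}\qquad\bE X(\xx)X(\yy)=\frac{\beta^2N}2\langle\xx,\yy\rangle^2.
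\end{equation}
With $d=\|\xx-\yy\|^2$ we have $2\langle\xx,\yy\rangle=\|\xx\|^2+\|\yy\|^2-d$, and therefore
\begin{equation}\label{eq:incr}
\bE\big(X(\xx)-X(\yy)\big)^2=\frac{\beta^2N}4\Big[\big(\|\xx\|^2-\|\yy\|^2\big)^2+2d\big(\|\xx\|^2+\|\yy\|^2\big)-d^2\Big].
\end{equation}

We use the following standard inequalities, see e.g.\ \cite{BLM}.
\begin{itemize}
\item \emph{Poincar\'e:} $\Var f(Z)\leq Ef'(Z)^2$ for smooth Lipschitz $f:\bR\to\bR$.
\item \emph{Hoeffding:} $\bE e^{t(\xi-\bE\xi)}\leq e^{t^2/2}$ for $t\in\bR$ and any random variable $\xi\in[-1,1]$.
\item \emph{Paley-Zygmund:} $\bP(W\geq1/2)\geq1/(4\,\bE W^2)$ if $W\geq0$ and $\bE W=1$.
\item \emph{Gaussian concentration:} $\bP(F\geq\bE F+t)\leq e^{-t^2/(2L^2)}$ for $t\geq0$, if $F$ is a function of a standard Gaussian vector with Euclidean Lipschitz constant $L$.
\end{itemize}

Our main tool is the Sudakov-Fernique inequality for free energies (cf.\ \cite{Cha}), with an error that may depend on the configuration. As in \cite{GT}, the error is absorbed by a term that varies linearly along the interpolation.

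\begin{lemma}\label{lm:comp}
Let $U,V$ be centered Gaussian processes on $\{-1,1\}^N$ and let $w,\kappa$ be deterministic real functions on $\{-1,1\}^N$. Suppose that for all $\sigma,\tau$
\[
D(\sigma,\tau):=\bE\big(V(\sigma)-V(\tau)\big)^2-\bE\big(U(\sigma)-U(\tau)\big)^2\leq2\kappa(\sigma)+2\kappa(\tau).
\]
Then
\[
\bE\log\sum_\sigma e^{w(\sigma)+U(\sigma)}\geq\bE\log\sum_\sigma e^{w(\sigma)+V(\sigma)-\kappa(\sigma)}.
\]
\end{lemma}
\begin{proof}
The statement involves only the laws of $U$ and of $V$, so we may take them independent. For $t\in[0,1]$ set $K_t=w+\sqrt t\,U+\sqrt{1-t}\,V-(1-t)\kappa$, and let $G_t$ be the probability measure proportional to $e^{K_t}$. Gaussian integration by parts and symmetrization in $\sigma,\tau$ give, for $0<t<1$,
\[
\frac{d}{dt}\,\bE\log\sum_\sigma e^{K_t(\sigma)}=\frac14\,\bE\sum_{\sigma,\tau}G_t(\sigma)G_t(\tau)\big[2\kappa(\sigma)+2\kappa(\tau)-D(\sigma,\tau)\big]\geq0.\qedhere
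\]
\end{proof}

\section{A Martingale Construction of the Local Magnetizations}\label{sec:mag}

Let $\BB=(B_1,\dots,B_N)$ be a standard Brownian motion in $\bR^N$, independent of the $g_{ij}$, with natural filtration $(\cF_r)_{0\leq r\leq q}$. From now on $\bE$ also averages over $\BB$. Define
\[
\hh(r)=h\mathbf 1+\beta\BB(r),\qquad\mm=\tanh\hh(q),\qquad\psi(r)=\bE\big\|\bE[\mm\,|\,\cF_r]\big\|^2\qquad(0\leq r\leq q).
\]
The function $\psi$ is nondecreasing by Jensen's inequality, and $\psi(q)=q$ by \eqref{eq:q}. So $\psi$ maps $[0,q]$ to itself. Starting from $r_0=0$ and $\mm^{(0)}=0$, we set
\begin{equation}\label{eq:mk}
r_k=\psi(r_{k-1}),\qquad\mm^{(k)}=\bE[\mm\,|\,\cF_{r_{k-1}}]\in[-1,1]^N\qquad(k\geq1).
\end{equation}
Note the delay: $\mm^{(k)}$ has mean square $r_k$, but it is already known at time $r_{k-1}$. Note also that $m_i^{(k)}$ is a function of $B_i$ alone, and that this function is the same for all $i$.

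\begin{lemma}\label{lm:seq}
The sequence $(r_k)_{k\geq0}$ is nondecreasing, and for all $k\geq1$
\[
\bE\|\mm^{(k)}-\mm^{(k-1)}\|^2=r_k-r_{k-1}\leq\alpha^{k-1},\qquad\bE\|\mm-\mm^{(k)}\|^2=q-r_k\leq\alpha^k.
\]
In particular, $r_k\to q$, and $\mm^{(k)}\to\mm$ in $L^2$ and almost surely.
\end{lemma}
\begin{proof}
The sequence is nondecreasing because $r_1\geq r_0$ and $\psi$ is nondecreasing. The two identities express the orthogonality of martingale increments. Given $\cF_r$, the variable $m_1$ has the law of $\tanh(h_1(r)+\beta\sqrt{q-r}\,Z)$, so the Poincar\'e inequality yields
\[
q-\psi(r)=\bE\Var(m_1\,|\,\cF_r)\leq\beta^2(q-r)\,\bE\sech^4h_1(q)=\alpha(q-r).
\]
Hence $q-r_k\leq\alpha^k$, and $r_k-r_{k-1}\leq q-r_{k-1}\leq\alpha^{k-1}$. These bounds are summable since $\alpha<1$.
\end{proof}

Given $\BB$, let $\pf$ be the product measure on $\{-1,1\}^N$ with mean $\mm$,
\begin{equation}\label{eq:pfree}
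\pf(\sigma)=\prod_{i=1}^N\frac{e^{h_i(q)\sigma_i}}{2\cosh h_i(q)},
\end{equation}
and write $\wh\sigma=\sigma-\mm$. The cost of moving the center from $\mm^{(k-1)}$ to $\mm^{(k)}$ will be measured by
\begin{equation}\label{eq:eps}
\eps_k(\sigma)=\|\sigma-\mm^{(k)}\|^2-\|\sigma-\mm^{(k-1)}\|^2+r_k-r_{k-1},\qquad\cE(\sigma)=\sum_{k\geq1}|\eps_k(\sigma)|.
\end{equation}

\begin{lemma}\label{lm:err}
For every $\sigma$, we have $\bE\,\cE(\sigma)<\infty$ and, almost surely,
\begin{equation}\label{eq:radius}
\big|\|\wh\sigma\|^2-(1-q)\big|\leq\cE(\sigma).
\end{equation}
Moreover, $\bE\sum_\sigma\pf(\sigma)\cE(\sigma)\leq CN^{-1/2}$.
\end{lemma}
\begin{proof}
The variables $\xi_i=(\sigma_i-m_i^{(k)})^2-(\sigma_i-m_i^{(k-1)})^2$ satisfy $|\xi_i|\leq4|m_i^{(k)}-m_i^{(k-1)}|$, and $\eps_k(\sigma)=\frac1N\sum_i\xi_i+r_k-r_{k-1}$. By Lemma \ref{lm:seq}, $\bE|\eps_k(\sigma)|\leq5\alpha^{(k-1)/2}$, which is summable. The bound \eqref{eq:radius} follows by letting $k\to\infty$ in $\sum_{s=1}^k\eps_s(\sigma)=\|\sigma-\mm^{(k)}\|^2-(1-r_k)$.

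Now sample $\sigma$ from $\pf$, conditionally on $\BB$. The pairs $(B_i,\sigma_i)$ are then i.i.d., and so are the $\xi_i$. For every $k\geq0$ we have $\bE\,\sigma_im_i^{(k)}=\bE\,m_im_i^{(k)}=r_k$, and thus $\bE(\sigma_i-m_i^{(k)})^2=1-r_k$. Consequently $\eps_k(\sigma)$ is centered, with variance at most $\bE\xi_1^2/N\leq16\alpha^{k-1}/N$. Summing the square roots over $k$ proves the last claim.
\end{proof}

\section{Conditional Moments of the Reduced Partition Function}\label{sec:moments}

In this section $\BB$ is fixed, outside the null set of Lemma \ref{lm:err}, and $\bE_g,\bP_g$ refer to the $g_{ij}$ alone. Set
\begin{equation}\label{eq:S}
\delta=N^{-1/2}+2\sum_\sigma\pf(\sigma)\cE(\sigma),\qquad S=\big\{\sigma:\cE(\sigma)\leq\delta\big\}.
\end{equation}
Markov's inequality gives $\pf(S)\geq1/2$. We define the normalized reduced partition function
\begin{equation}\label{eq:W}
W=\sum_{\sigma\in S}\frac{\pf(\sigma)}{\pf(S)}\exp\Big(X(\wh\sigma)-\frac{\beta^2N}4\|\wh\sigma\|^4\Big).
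\end{equation}

\begin{lemma}\label{lm:moments}
We have $\bE_gW=1$, $\bE_gW^2\leq e^{CN\delta}$ and $\bE_g\log W\geq-CN\sqrt\delta$.
\end{lemma}
\begin{proof}
By \eqref{eq:cov}, $\bE_gW=1$ and
\[
\bE_gW^2=\sum_{\sigma,\tau\in S}\frac{\pf(\sigma)\pf(\tau)}{\pf(S)^2}\exp\Big(\frac{\beta^2N}2\langle\wh\sigma,\wh\tau\rangle^2\Big).
\]
Put $\lambda=1/(1-q+2\delta)$ and fix $\tau\in S$. By \eqref{eq:radius}, $1-\lambda\|\wh\tau\|^2\geq\lambda\delta\geq1/(3N)$. We linearize the square with a standard Gaussian $Z$ and apply Hoeffding's inequality to each of the independent centered variables $\wh\sigma_i$:
\[
\sum_\sigma\pf(\sigma)e^{\frac{\lambda N}2\langle\wh\sigma,\wh\tau\rangle^2}=E\sum_\sigma\pf(\sigma)e^{\sqrt{\lambda N}Z\langle\wh\sigma,\wh\tau\rangle}\leq Ee^{\frac\lambda2\|\wh\tau\|^2Z^2}=\big(1-\lambda\|\wh\tau\|^2\big)^{-1/2}\leq\sqrt{3N}.
\]
Condition \eqref{eq:cond} gives $\beta^2\leq1/(1-q)\leq\lambda+C\delta$, and $|\langle\wh\sigma,\wh\tau\rangle|\leq4$. Hence $\bE_gW^2\leq2\sqrt{3N}\,e^{CN\delta}$. Since $N\delta\geq\sqrt N$, the prefactor can be absorbed into the constant $C$.

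As a function of the standard Gaussians $\sqrt Ng_{ij}$, $\log W$ has Lipschitz constant at most $\beta\sqrt{N/2}\,\max_\sigma\|\wh\sigma\|^2\leq\beta\sqrt{8N}$. Let $t=-\log2-\bE_g\log W$. If $t>0$, the Paley-Zygmund inequality and Gaussian concentration give
\[
\frac14e^{-CN\delta}\leq\bP_g(W\geq1/2)=\bP_g\big(\log W\geq\bE_g\log W+t\big)\leq e^{-t^2/(16\beta^2N)}.
\]
So $t\leq CN\sqrt\delta$ in any case, which proves the last claim because $N\sqrt\delta\geq1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

It remains to pass from the SK model to the centered one. The following bound holds for every $N$, and it uses \eqref{eq:cond} only through $\alpha<1$.

\begin{prop}\label{prop:center}
We have
\[
\bE\log Z_N\geq\bE\log\sum_\sigma\exp\Big(X(\wh\sigma)+N\langle\hh(q),\sigma\rangle-2\beta^2N\cE(\sigma)\Big).
\]
\end{prop}
\begin{proof}
For $k\geq0$ let
\[
\Phi_k=\bE\log\sum_\sigma\exp\Big(X(\sigma-\mm^{(k)})+N\langle\hh(r_k),\sigma\rangle-2\beta^2N\sum_{s=1}^k|\eps_s(\sigma)|\Big),
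\]
so that $\Phi_0=\bE\log Z_N$. We claim that $\Phi_{k-1}\geq\Phi_k$ for all $k\geq1$.

Condition on $\cF_{r_{k-1}}$. This fixes $\hh(r_{k-1})$ and, by the delay in \eqref{eq:mk}, also $\mm^{(s)}$ and $\eps_s$ for all $s\leq k$. Therefore
\[
U(\sigma)=X(\sigma-\mm^{(k-1)}),\qquad V(\sigma)=X(\sigma-\mm^{(k)})+N\big\langle\hh(r_k)-\hh(r_{k-1}),\sigma\big\rangle
\]
are conditionally centered Gaussian processes, and the two summands of $V$ are conditionally independent. Fix $\sigma,\tau$ and abbreviate
\[
a_s=\|\sigma-\mm^{(s)}\|^2,\qquad b_s=\|\tau-\mm^{(s)}\|^2,\qquad d=\|\sigma-\tau\|^2.
\]
These numbers lie in $[0,4]$. The second summand of $V$ contributes $\beta^2N(r_k-r_{k-1})d$ to the conditional variance of $V(\sigma)-V(\tau)$. By \eqref{eq:incr} and \eqref{eq:eps}, the function $D$ of Lemma \ref{lm:comp} thus satisfies
\[
\begin{split}
\frac{4D(\sigma,\tau)}{\beta^2N}&=(a_k-b_k)^2-(a_{k-1}-b_{k-1})^2+2d\big(a_k-a_{k-1}+b_k-b_{k-1}+2(r_k-r_{k-1})\big)\\
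&=\big(\eps_k(\sigma)-\eps_k(\tau)\big)(a_k-b_k+a_{k-1}-b_{k-1})+2d\big(\eps_k(\sigma)+\eps_k(\tau)\big)\\
&\leq16\big(|\eps_k(\sigma)|+|\eps_k(\tau)|\big).
\end{split}
\]
We apply Lemma \ref{lm:comp} conditionally, with
\[
\kappa(\sigma)=2\beta^2N|\eps_k(\sigma)|,\qquad w(\sigma)=N\langle\hh(r_{k-1}),\sigma\rangle-2\beta^2N\sum_{s=1}^{k-1}|\eps_s(\sigma)|.
\]
Taking expectations gives $\Phi_{k-1}\geq\Phi_k$, as claimed.

Finally, let $k\to\infty$ with $N$ fixed. By \eqref{eq:incr} and Lemmas \ref{lm:seq} and \ref{lm:err}, each of the $2^N$ exponents in $\Phi_k$ converges in $L^1$ to the corresponding exponent in the statement. The map $(u_\sigma)_\sigma\mapsto\log\sum_\sigma e^{u_\sigma}$ is Lipschitz, so $\Phi_k$ converges to the asserted lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:center} and \eqref{eq:pfree},
\[
\bE\frac1N\log Z_N\geq\log2+E\log\cosh(\beta\sqrt qZ+h)+\bE\frac1N\log\sum_\sigma\pf(\sigma)e^{X(\wh\sigma)-2\beta^2N\cE(\sigma)}.
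\]
For $\sigma\in S$ we have $\cE(\sigma)\leq\delta$, and hence $\|\wh\sigma\|^4\geq(1-q)^2-2\delta$ by \eqref{eq:radius}. Keeping only these configurations and using $\pf(S)\geq1/2$, we find
\[
\sum_\sigma\pf(\sigma)e^{X(\wh\sigma)-2\beta^2N\cE(\sigma)}\geq\frac W2\exp\Big(\frac{\beta^2N}4(1-q)^2-3\beta^2N\delta\Big).
\]
Lemma \ref{lm:moments} now yields
\[
\bE\frac1N\log Z_N\geq RS(\beta,h)-C\,\bE\big(\delta+\sqrt\delta\big).
\]
By Lemma \ref{lm:err}, $\bE\delta\leq CN^{-1/2}$, and so $\bE\sqrt\delta\leq CN^{-1/4}$. This proves the lower bound in \eqref{eq:main}.

For the upper bound, take $U(\sigma)=\beta N\langle\BB(q),\sigma\rangle$, $V(\sigma)=X(\sigma)$ and $w(\sigma)=h\sum_i\sigma_i$. With $d=\|\sigma-\tau\|^2$, \eqref{eq:incr} gives
\[
D(\sigma,\tau)=\frac{\beta^2N}4\big(4(1-q)d-d^2\big)\leq\beta^2N(1-q)^2.
\]
Lemma \ref{lm:comp} therefore applies with the constant $\kappa=\beta^2N(1-q)^2/4$. It gives $\bE\log Z_N-\kappa\leq N\,\bE\log\big(2\cosh h_1(q)\big)$, which is the upper bound in \eqref{eq:main}.
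\end{proof}

\end{document}
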